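\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repone}{Theorem~\ref{thm:oneknot}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A short proof that knots detect mapping classes of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

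\begin{abstract}
Aceto, Bregman, Davis, Park, and Ray proved that every nontrivial mapping class of a prime, closed, oriented $3$-manifold changes the isotopy class of some knot. We give a short proof that treats all closed, oriented $3$-manifolds at once, prime or not. We construct a hyperbolic knot whose two shortest geodesics have prescribed linking numbers, and we show by a computation with one $1$-cycle that these linking numbers leave no room for a homologically trivial symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented, smooth $3$-manifold $M$. By a \emph{knot} we mean a smooth embedding $S^1\hookrightarrow M$, so knots carry orientations. Two knots are \emph{isotopic} if a smooth path of embeddings joins them, and \emph{equivalent} if an orientation-preserving diffeomorphism of $M$ carries one to the other. The mapping class group $\Mod^+(M)=\pi_0\Diff^+(M)$ acts on the set of isotopy classes of knots, and the orbits are the equivalence classes.

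Aceto, Bregman, Davis, Park, and Ray proved that this action is faithful when $M$ is prime \cite[Theorem~1.1]{ABDPR}. The purpose of this paper is to give a short proof of their theorem. Primeness plays no part in it.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, oriented, smooth $3$-manifold, and let $f\in\Diff^+(M)$. If $f(K)$ is isotopic to $K$ for every knot $K\subseteq M$, then $f$ is isotopic to the identity.

Consequently, equivalence and isotopy of knots in $M$ coincide exactly when $\Mod^+(M)$ is trivial.
\end{theorem}

A diffeomorphism that moves a class in $H_1(M;\Q)$ plainly moves a knot. All other mapping classes are detected by a single knot.

\begin{theorem}\label{thm:oneknot}
Every closed, connected, oriented, smooth $3$-manifold $M$ contains a null-homotopic knot $K$ with the following property. If $f\in\Diff^+(M)$ acts trivially on $H_1(M;\Q)$ and $f(K)$ is isotopic to $K$, then $f$ is isotopic to the identity.
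\end{theorem}

Here is the idea. By twisting along a two-component unlink $U_0\cup U_1$, we obtain a hyperbolic knot $K$ with $\lk(K,U_i)=i$, such that $U_0$ and $U_1$ are the two shortest geodesics of $M\sm K$. A diffeomorphism that preserves $K$ can be made an isometry on the exterior of $K$. It then preserves $U_0$ and $U_1$, and it translates the cusp torus. Linking numbers with $K$ and $U_1$ give coordinates on this torus. Since the invariant curve $U_0$ links neither $K$ nor $U_1$, the translation vector turns out to have integer coordinates. Hence the isometry is the identity.

The proof in \cite{ABDPR} goes through the fundamental group. For irreducible $M$ it has two parts. The first is the injectivity of $\Mod^+(M)\to\Out(\pi_1(M))$, which rests on Perelman's geometrization theorem and on separate results for Haken, non-Haken hyperbolic, spherical, and small Seifert-fibered manifolds, among them \cite{Wal68,GMT03}. The second is that class preserving automorphisms of $\pi_1(M)$ are inner, which uses \cite{AMS16} and a case-by-case study of Seifert-fibered and Sol manifolds. A further argument, based on framings and on \cite{McC06}, handles $S^1\times S^2$ and its connected sums. We need neither of the two parts, nor the further argument. Our inputs are Myers's existence theorem for hyperbolic knots, Thurston's theorems on Haken manifolds and Dehn filling, and the rigidity theorems of Mostow--Prasad and Waldhausen. A note in \cite{ABDPR} reports that Etnyre and Margalit have a proof covering non-prime manifolds, so the statement of Theorem~\ref{thm:main} in this generality is due to them. To our knowledge their proof has not appeared, and we have not been able to compare it with this one.

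The closest earlier work in method concerns hyperbolic knots without symmetries. Kawauchi's imitation theory \cite{Kaw89,Kaw92} produces such knots in arbitrary closed, oriented $3$-manifolds. Together with Theorem~\ref{thm:rigidity} below, it would also give Theorem~\ref{thm:main}, but all of the difficulty would then lie in the construction of imitations. We do not use that theory: the elementary Lemma~\ref{lem:linking} is what excludes symmetries here. Baker and Luecke \cite{BL20} find asymmetric knots in certain twist families, and Hoffman and Manning \cite{HM22} have announced a construction in generic $3$-manifolds. The device of constraining isometries by making the cores of a Dehn filling short is well known; see Kojima \cite[Section~5]{Koj88}.

\begin{remark}
Twists along embedded $2$-spheres act trivially on first homology. So the knot of Theorem~\ref{thm:oneknot} detects every nontrivial product of such twists. This includes the twists along separating spheres, which \cite[Remark~1.6]{ABDPR} identifies as the obstacle in the non-prime case. We do not reprove the other results of \cite{ABDPR}, such as the detection by homotopy classes of loops in irreducible manifolds or the examples of every winding number in $S^1\times S^2$.
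\end{remark}

\subsection*{Outline}
Section~\ref{sec:knot} constructs the knot, and Section~\ref{sec:linking} contains the linking number computation. Both theorems are deduced in Section~\ref{sec:proof}.

\subsection*{Notation and conventions}
Manifolds and isotopies are smooth, and $3$-manifolds are connected and oriented. Hyperbolic metrics are complete and have finite volume. Closed geodesics are understood to be primitive, and are counted without regard to orientation.

Let $A\subseteq M$ be a null-homologous knot with Seifert surface $F$, and let $z$ be an integral $1$-cycle in $M\sm A$ that vanishes in $H_1(M;\Q)$. We put
\[
\lk(z,A)=z\cdot F\in\Z .
\]
Two choices of $F$ differ by a $2$-cycle, which has intersection number zero with $z$. Thus $\lk(z,A)$ does not depend on $F$, and so $\lk(f(z),f(A))=\lk(z,A)$ for all $f\in\Diff^+(M)$. As usual, $\lk$ is symmetric on pairs of disjoint null-homologous knots.

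\section{A hyperbolic knot with two short geodesics}\label{sec:knot}

In this section we prove the following.

\begin{proposition}\label{prop:knot}
There are pairwise disjoint null-homotopic knots $K,U_0,U_1\subseteq M$ with
\begin{equation}\label{eq:lk}
\lk(K,U_1)=1,\qquad \lk(K,U_0)=\lk(U_1,U_0)=0,
\end{equation}
and a hyperbolic metric on $M\sm K$ in which $U_0$ and $U_1$ are closed geodesics, both strictly shorter than all the remaining closed geodesics.
\end{proposition}

We use two classical results. The first is Myers's theorem, combined with Thurston's hyperbolization theorem for Haken manifolds \cite{Thu82}. It does not require $Y$ to be irreducible or to have incompressible boundary.

\begin{theorem}[{\cite[Theorem~1.1]{Mye93}}]\label{thm:myers}
Let $Y$ be a compact $3$-manifold whose boundary is a union of tori. Every loop in $Y$ is freely homotopic to a knot $J\subseteq\Int Y$ such that $\Int Y\sm J$ is hyperbolic.
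\end{theorem}

The second is Thurston's Dehn filling theorem. See also \cite[Sections~E.5--E.6]{BP92}, and \cite[Theorem~7.28]{FPS22} for an effective form of the assertion about lengths.

\begin{theorem}[{\cite[Section~5.8]{Thu79}}]\label{thm:filling}
Select some of the cusps of a hyperbolic $3$-manifold $X$, and on each of them choose a sequence of pairwise distinct slopes. Let $X_n$ be the result of filling each selected cusp along its $n$th slope. For all large $n$, there is a hyperbolic metric on $X_n$ in which the cores of the filling solid tori are closed geodesics, all strictly shorter than the remaining closed geodesics.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:knot}]
Choose disjoint oriented disks $D_0,D_1\subseteq M$, put $U_i=\partial D_i$, and let $Y$ be the exterior of $U_0\cup U_1$. On $\partial Y$, let $\mu_i$ be the positive meridian of $U_i$ and let $\lambda_i=D_i\cap\partial Y$ be its longitude. A full twist along each of the two disks $D_i\cap Y$ is a diffeomorphism $\tau\colon Y\to Y$, which acts on $H_1(\partial Y;\Z)$ by
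\[
\lambda_i\mapsto\lambda_i,\qquad \mu_i\mapsto\mu_i+\lambda_i .
\]
By Theorem~\ref{thm:myers}, the loop $\mu_1$ is homotopic in $Y$ to a knot $J$ such that $X=\Int Y\sm J$ is hyperbolic. Put $K_n=\tau^n(J)$.

The knot $K_n$ is homotopic in $Y$ to the curve $\mu_1+n\lambda_1$, and hence to $\mu_1$, because $\lambda_1$ bounds a disk in $Y$. So $K_n$ is null-homotopic in $M$, and \eqref{eq:lk} holds with $K=K_n$.

The map $\tau^{-n}$ takes $Y\sm K_n$ to $Y\sm J$ and takes $\mu_i$ to $\mu_i-n\lambda_i$. It therefore identifies $M\sm K_n$ with the filling of $X$ along the slopes $\mu_0-n\lambda_0$ and $\mu_1-n\lambda_1$, and identifies $U_0$ and $U_1$ with the cores. By Theorem~\ref{thm:filling}, we may take $K=K_n$ for any large $n$.
\end{proof}

\section{Periodic maps and linking numbers}\label{sec:linking}

We now show that the linking numbers \eqref{eq:lk} obstruct symmetry. The proof adapts the familiar argument that the rotation vector of a periodic map is the same at all points.

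\begin{lemma}\label{lem:linking}
Let $K,U_0,U_1\subseteq M$ be pairwise disjoint null-homologous knots satisfying \eqref{eq:lk}. Let $V$ be a closed tubular neighbourhood of $K$ that misses $U_0\cup U_1$, and put $T=\partial V$ and $E=M\sm\Int V$. Suppose that $f\in\Diff^+(M)$ acts trivially on $H_1(M;\Q)$, and that
\begin{enumerate}
\item $f$ preserves the sets $V$ and $U_0$, and the oriented knots $K$ and $U_1$;
\item $f|_E$ has finite order, and $f|_T$ is an isometry of a flat metric.
\end{enumerate}
Then $f|_T=\Id$.
\end{lemma}

\begin{proof}
For an integral $1$-cycle $z$ in $E\sm U_1$ that vanishes in $H_1(M;\Q)$, put
\[
\ell(z)=\bigl(\lk(z,K),\,\lk(z,U_1)\bigr)\in\Z^2 .
\]
The function $\ell$ is additive, and $\ell(f(z))=\ell(z)$ by (1). Cycles in $U_0$ or in $T$ are null-homologous in $M$, so $\ell$ is defined on them. By \eqref{eq:lk}, it vanishes on cycles in $U_0$, and it sends the meridian and a Seifert longitude of $K$ to $(1,0)$ and $(0,1)$. So $\ell$ induces an $f$-invariant isomorphism $H_1(T;\Z)\to\Z^2$. Use it to identify the flat torus $T$ affinely with $\R^2/\Z^2$, so that $\ell$ assigns to each loop in $T$ its total displacement. The isometry $f|_T$ acts trivially on $H_1(T;\Z)$, so it is the translation by some $v\in\R^2$. We must show that $v\in\Z^2$.

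Choose points $x\in T$ and $y\in U_0$, and three paths:
\begin{itemize}
\item the path $\sigma(t)=x+tv$ in $T$, from $x$ to $f(x)$;
\item a path $\beta$ in $U_0$, from $y$ to $f(y)$;
\item a path $\alpha$ in $E\sm U_1$, from $x$ to $y$.
\end{itemize}
Then
\[
z=\sigma+f(\alpha)-\beta-\alpha
\]
is an integral $1$-cycle in $E\sm U_1$. Let $m$ be the order of $f|_E$. When we add up the $m$ iterates of $z$, the terms in $\alpha$ cancel, leaving
\begin{equation}\label{eq:sum}
\sum_{j=0}^{m-1}f^j(z)=\sum_{j=0}^{m-1}f^j(\sigma)-\sum_{j=0}^{m-1}f^j(\beta).
\end{equation}
On the right, the first sum is a loop in $T$ with displacement $mv$, and the second is a loop in $U_0$. Both are null-homologous in $M$. Since $f$ acts trivially on $H_1(M;\Q)$, it follows that $m[z]=0$ in $H_1(M;\Q)$. Hence $\ell(z)$ is defined. Applying $\ell$ to \eqref{eq:sum} gives $m\,\ell(z)=mv$, and so $v=\ell(z)\in\Z^2$.
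\end{proof}

\begin{remark}
The lemma fails without $U_0$. If $K\cup U_1$ is the Hopf link in $S^3$, then the standard torus action preserves both components and realizes every translation of $T$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:oneknot}}\label{sec:proof}

To pass between diffeomorphisms and isometries, we record two standard consequences of the theorems of Mostow--Prasad and Waldhausen.

\begin{theorem}\label{thm:rigidity}\leavevmode
\begin{enumerate}
\item Let $N$ be a hyperbolic $3$-manifold with one cusp, and let $E\subseteq N$ be the compact submanifold bounded by an embedded horospherical torus. Then $\Isom(N)$ is finite and preserves $E$, and every diffeomorphism of $E$ is isotopic to the restriction of an isometry of $N$.
\item A diffeomorphism of $M$ that is the identity outside a solid torus $V\subseteq M$ is isotopic to the identity.
\end{enumerate}
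\end{theorem}

\begin{proof}
Let $h$ be a diffeomorphism of a compact irreducible $3$-manifold $W$ whose boundary is a torus. Waldhausen's theorem \cite[Theorem~7.1]{Wal68} says the following.
\begin{itemize}
\item[(a)] If $\partial W$ is incompressible, $W$ is not an $I$-bundle, and $h$ is homotopic to the identity, then $h$ is isotopic to the identity.
\item[(b)] If $h$ is homotopic to the identity rel $\partial W$, then it is isotopic to the identity rel $\partial W$.
\end{itemize}
Waldhausen works in the PL category. The smooth statements follow because smooth and PL mapping class groups agree in dimension three \cite{Cer68,Hat83}; see \cite[Sections~1.1 and~6]{Survey}.

For (1), Mostow--Prasad rigidity \cite{Pra73} says that every homotopy self-equivalence of $N$ is homotopic to an isometry, and $\Isom(N)$ is finite because $N$ has finite volume (see \cite[Section~5.7]{Thu79}). Isometries preserve $E$, since a horoball neighbourhood of the cusp is determined by its volume. As $E$ is a deformation retract of $N$, every diffeomorphism of $E$ is homotopic in $E$ to the restriction of an isometry. Now (a), with $W=E$, turns the homotopy into an isotopy.

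For (2), the solid torus $V$ is aspherical and is built from $\partial V$ by attaching a $2$-cell and a $3$-cell. So the restriction of the diffeomorphism to $V$ is homotopic to the identity rel $\partial V$, and (b) applies.
\end{proof}

We can now assemble the proof of Theorem~\ref{thm:oneknot}.

\begin{repone}
Every closed, connected, oriented, smooth $3$-manifold $M$ contains a null-homotopic knot $K$ with the following property. If $f\in\Diff^+(M)$ acts trivially on $H_1(M;\Q)$ and $f(K)$ is isotopic to $K$, then $f$ is isotopic to the identity.
\end{repone}

\begin{proof}
Take $K$, $U_0$, $U_1$, and the hyperbolic metric on $N=M\sm K$ from Proposition~\ref{prop:knot}. Let $T$ be a horospherical torus so far out in the cusp that it lies in a tubular neighbourhood of $K$ missing $U_0\cup U_1$. Being incompressible in $N$, the torus $T$ is parallel to the boundary of that neighbourhood. So $T$ splits $M$ into a tubular neighbourhood $V$ of $K$ and a compact manifold $E\subseteq N$ that contains $U_0\cup U_1$ in its interior.

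Let $f$ be as in the statement. By isotopy extension and the uniqueness of tubular neighbourhoods, we may isotope $f$ so that $f\circ K=K$ and $f(V)=V$. By Theorem~\ref{thm:rigidity}(1), the map $f|_E$ is isotopic to $g|_E$ for some isometry $g$ of $N$, and $g$ has finite order. Extend this isotopy to $M$ by tapering it off in a collar of $T$ in $V\sm K$. We now have
\[
f\circ K=K\qquad\text{and}\qquad f|_E=g|_E .
\]

The isometry $g$ permutes the two shortest closed geodesics $U_0$ and $U_1$, possibly reversing their orientations. But
\[
\lk(K,f(U_i))=\lk(f(K),f(U_i))=\lk(K,U_i)=i\qquad\text{for } i=0,1,
\]
so $f$ preserves each $U_i$, and it preserves the orientation of $U_1$. Also, $f|_T$ is an isometry of the flat metric that $T$ inherits from $N$. By Lemma~\ref{lem:linking}, $g$ fixes $T$ pointwise. Since $g$ also preserves the two sides of $T$, its derivative at a point of $T$ is the identity, and therefore $g=\Id$. Thus $f$ is the identity outside $V$, and Theorem~\ref{thm:rigidity}(2) finishes the proof.
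\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f\in\Diff^+(M)$ preserves the isotopy class of every knot. The classes of knots span $H_1(M;\Q)$, so $f$ acts trivially on $H_1(M;\Q)$. By Theorem~\ref{thm:oneknot}, $f$ is isotopic to the identity.

Hence, if $f$ represents a nontrivial element of $\Mod^+(M)$, then for some knot $K$ the equivalent knots $K$ and $f(K)$ are not isotopic. Conversely, if $\Mod^+(M)$ is trivial, then every $f\in\Diff^+(M)$ is joined to the identity by an isotopy $f_t$, and $f_t\circ K$ is an isotopy between $f(K)$ and $K$ for every knot $K$.
\end{proof}

\end{document}
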